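# UNITARY SUPERCONFORMAL ALGEBRAS IN TWO DIMENSIONS: THE CLASSIFICATION WITH NULL FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Unitary chiral algebras generated by currents, supercurrents and a non-composite energy-momentum tensor are classified, up to a decoupled factor whose energy-momentum tensor is of Sugawara form. Arbitrary null fields are allowed, and no classical limit is assumed. Besides the unitary members of the Fradkin–Linetsky list there are exactly two further classes, neither of which comes from a little conformal superalgebra. The first is a series containing $\widehat{su}(n)$ at level one, with a continuous central charge. The second is associated with symmetric spaces. It consists of two infinite families and eight exceptional algebras, with $N=8,28,40,42,64,70,112$ and $128$ supercurrents.

---

In 1992 Fradkin and Linetsky [1], and independently Bowcock [2], listed the superconformal algebras with quadratic nonlinearity. They found one algebra for each simple little conformal Lie superalgebra, the first examples being due to Knizhnik and Bershadsky [3]. These algebras are now understood as minimal $W$-algebras [4]. De Sole [5] gave a rigorous classification assuming a quasi-classical limit, which he showed forces a transitive group action on the sphere of supercurrents. Kac, Möseneder Frajria and Papi [6] determined which members of the list are unitary. Recently Wang and Yue [7] treated several generators of dimension 2, assuming that the products close linearly.

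The algebras of [1–4] satisfy the Jacobi identities identically in the composite fields. The chiral algebra of a conformal field theory need only satisfy them modulo null fields. For a different field content this is known to give additional solutions [8]. In this letter we find all the unitary solutions of the superconformal problem. We give the list first and then prove that it is complete.

Let $V$ be a vertex operator superalgebra with the usual relation between spin and statistics. Suppose it is spanned by normal ordered products of derivatives of the energy-momentum tensor $L$, the currents $g=V_1$ and the supercurrents $\rho=V_{3/2}$. Any relations among these products are allowed. Put $N=\dim\rho$.

We assume that $V$ is unitary. Thus it has a positive definite Hermitian form and an antilinear involution of quasi-primary fields such that $(w_n)^\dagger=(w^*)_{-n}$ and $L^*=L$. In particular $V$ is simple. The currents generate a product $A$ of a Heisenberg algebra and integrable affine algebras [9]. Let $S$ be its Sugawara tensor. Then
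$$T=L-S$$
is a Virasoro field commuting with $A$, of central charge $c_T=c-c_S$. The field $L$ is non-composite precisely when $T\ne0$. In that case we call $V$ *reduced* if $g$ acts faithfully on $\rho$ and $T_0$ is invertible on $\rho$.

**Theorem.** *If $T\neq0$, then $V=V'\otimes V''$, where $V'$ is reduced and $V''$ is a possibly trivial algebra of the same kind with $T=0$. The reduced algebras are exactly those of Cases I, II and III below.*

We identify weights with Cartan currents by means of the two-point form $(\ ,\ )$ of the currents. A long root at level $k$ then has $|\alpha|^2=2/k$, and integrability says $|(\nu,\alpha)|\le1$ for all weights $\nu$ of $\rho$ and all roots $\alpha$. The algebra $sp(n)$ has rank $n$, and subscripts denote levels. We read $so(3)_k$ as $su(2)_{2k}$ and $so(4)_k$ as $su(2)_k\oplus su(2)_k$.

• **Case I: the unitary members of the list of [1].**

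First come the simple Virasoro, $N=1$ and $N=2$ algebras at their unitary central charges [10], with $c>0$, $c>0$ and $c>1$ respectively. Next come the simple minimal $W$-algebras with
$$(g,\rho)=(so(N),N)\ \ (N\ge3),\qquad (su(2),2\oplus\bar2),\qquad (G_2,7),\qquad (so(7),8).$$
By [6] these are unitary at all positive integer levels of $g$ for which $\rho$ is integrable. For $so(4)$ the two levels are independent, corresponding to $D(2,1;\alpha)$. Also by [6], no other algebra of [1] has a reduced unitary quotient.

• **Case II: $g=su(n)_1\oplus u(1)$, $\rho=n\oplus\bar n$, $n\ge2$.**

There is one algebra for each value of a parameter $b$ with
$$b=\frac{m}{m+2}\quad(m=2,3,\dots)\qquad\text{or}\qquad 1\le b\le\frac n{n-1}.\tag{1}$$
It has $c_T=3b-1$ and $c=3b+n-1$. At the upper endpoint the $u(1)$ is absent and $c$ is smaller by one. The only overlap with Case I is $(n,b)=(2,2)$.

To construct it, take the simple $N=2$ algebra $M$ of central charge $3b$, with generators $G^\pm,J,L^M$. It is unitary exactly when $b\ge1$ or $b=m/(m+2)$ with $m$ a non-negative integer [10]. Tensor it with the vertex algebra of the even indefinite lattice with basis $p_1,\dots,p_n$ and form $(p_i,p_j)=\delta_{ij}-1$. Put
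$$G^i=G^+\otimes e^{p_i},\quad \bar G^i=(G^i)^*,\quad E^{ij}=e^{p_i-p_j},\quad \lambda_i=\frac Jb+p_i,\quad T=L^M-\frac{:\!JJ\!:}{2b}.$$
The $E^{ij}$ with $i\ne j$ and the $\lambda_i$ generate $su(n)_1\oplus u(1)$ by the Frenkel–Kac construction [11]. They commute with $T$, and the $G^i,\bar G^i$ are primary for them. Since $G^+(\zeta)G^+(0)=O(\zeta)$, all products $G^i(\zeta)G^j(0)$ are regular. Multiplying the $N=2$ expansion by the lattice one gives, up to cocycle signs,
$$G^i(\zeta)\bar G^i(0)\sim\frac{2b}{\zeta^3}+\frac{2b\lambda_i}{\zeta^2}+\frac{2T+b:\!\lambda_i\lambda_i\!:+\,b\,\partial\lambda_i}{\zeta},\tag{2a}$$
$$G^i(\zeta)\bar G^j(0)\sim\pm2b\Big(\frac{E^{ij}}{\zeta^2}+\frac{:\!\lambda_iE^{ij}\!:}{\zeta}\Big),\qquad i\ne j.\tag{2b}$$
Moreover $T_0G^i=(\frac32-\frac1{2b})G^i$ and $T_{-1}G^i=\partial G^i-:\!\lambda_iG^i\!:$. Hence these fields close.

It remains to check positivity, since the standard invariant Hermitian form on the ambient algebra is indefinite. The field $G^\pm$ is an exponential of $\pm J/b$ times a parafermion commuting with the $J_m$, $m\neq0$ [12]. So the oscillators of $J$ and the $p_i$ enter our fields only through the $\lambda_i$. Every state generated is therefore a sum of polynomials in the $(\lambda_i)_{-m}$ applied to vectors $w\otimes e^p$, where $w\in M$ is killed by all $J_m$ with $m>0$.

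On such states the form is the product of the positive form of $M$ and the Fock form with Gram matrix
$$(\lambda_i,\lambda_j)=\delta_{ij}-1+1/b .$$
This matrix has eigenvalues $1$ and $n/b-n+1$, so the form is positive semidefinite for the values (1). The quotient by its radical is the required unitary algebra, with $L=T+S$. At the upper endpoint $\sum\lambda_i$ lies in the radical.

• **Case III: $\tilde g=g\oplus\rho$ is one of the following symmetric pairs.**

| $\tilde g$ | $g$ | $\rho$ | $N$ | $c$ |
|---|---|---|---|---|
| $so(m+n)$, $m\ge n\ge3$ | $so(m)_1\oplus so(n)_1$ | $(m,n)$ | $mn$ | $(m+n+1)/2$ |
| $su(m)$, $m\ge3$ | $so(m)_2$ | traceless symmetric | $(m-1)(m+2)/2$ | $m-1/2$ |
| $G_2$ | $su(2)_1\oplus su(2)_3$ | $(2,4)$ | 8 | $33/10$ |
| $F_4$ | $su(2)_1\oplus sp(3)_1$ | $(2,14')$ | 28 | $57/10$ |
| $E_6$ | $su(2)_1\oplus su(6)_1$ | $(2,20)$ | 40 | $13/2$ |
| $E_7$ | $su(2)_1\oplus so(12)_1$ | $(2,32)$ | 64 | $15/2$ |
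| $E_8$ | $su(2)_1\oplus (E_7)_1$ | $(2,56)$ | 112 | $17/2$ |
| $E_6$ | $sp(4)_1$ | $42$ | 42 | $13/2$ |
| $E_7$ | $su(8)_1$ | $70$ | 70 | $15/2$ |
| $E_8$ | $so(16)_1$ | $128$ | 128 | $17/2$ |

The first two lines meet once, at $so(6)=su(4)$.

Take the unitary current algebra of $\tilde g$ at level one and a single free fermion $\psi$, with energy-momentum tensor $T$. In every line the highest weight $\lambda$ of $\rho$ has $|\lambda|^2=2$ and Sugawara dimension 1, so $S$ is also the Sugawara tensor of $\tilde g$. For $x\in\rho\subset\tilde g$ put $G^x=\psi\,x$. Then
$$G^x(\zeta)G^y(0)\sim\frac{(x,y)}{\zeta^3}+\frac{[x,y]}{\zeta^2}+\frac{2(x,y)T+:\!xy\!:}{\zeta},\tag{3}$$
with $[x,y]\in g$. We must show that $:\!xy\!:$ is a composite of the currents of $g$.

Let $x$ be a unit highest weight vector. Then $x$, $x^*$ and $[x,x^*]=\lambda$ generate $su(2)_1$, in which
$$:\!xx^*\!:\ =\tfrac12\big(:\!\lambda\lambda\!:+\,\partial\lambda\big)\in A .$$
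The product $x\otimes x^*$ of a highest and a lowest weight vector generates the $g$-module $\rho\otimes\rho$, so all the $:\!xy\!:$ lie in $A$. Also $T_{-1}G^y=(\partial-S_{-1})G^y$. Thus $g$, the $G^y$ and $L=T+S$ close. They generate a $*$-invariant subalgebra of a unitary algebra, and it has $c_T=1/2$.

We now prove that the list is complete.

• **Step 1: the Jacobi identities.**

Identify fields with states, and let $a,d\in g$ and $x,y,z\in\rho$. Since $V_{1/2}=0$, the supercurrents are primary, and
$$[a_m,d_n]=[a,d]_{m+n}+m(a,d)\delta_{m+n,0},\qquad [a_m,x_r]=(ax)_{m+r},$$
$$\{x_r,y_s\}=2e(x,y)_{r+s}+(r-s)j(x,y)_{r+s}+b\,(x,y)(r^2-\tfrac14)\delta_{r+s,0}.\tag{4}$$
Here $e$ is symmetric and quasi-primary of dimension 2, and $j$ is antisymmetric with values in $g$. The form $(x,y)$ is symmetric and invariant, with $(x^*,x)>0$ for $x\neq0$. Lengths in $\rho$ refer to this form. The constant $b>0$ is a normalization, fixed in Step 3.

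We shall use
$$x_{3/2}y=2b(x,y),\qquad x_{1/2}y=2j(x,y),\qquad x_{-1/2}y=2e(x,y)+\partial j(x,y).$$
For $w$ quasi-primary of dimension 2, skew-symmetry gives
$$x_{-1/2}a=x_{1/2}\partial a=-ax,\qquad x_{1/2}w=w_0x,\qquad x_{-1/2}w=-w_{-1}x+\partial(w_0x).$$
Such fields $w$ are spanned by $L$ and the $:\!aa\!:$, whose zero modes act on $\rho$ as $3/2$ and $a^2$. Write $(w,w')=w_2w'$ for their two-point form. Applying $a_1$ to $x_{1/2}y$, and $a_1^2$ or $L_2$ to $x_{-1/2}y$, gives
$$(a,j(x,y))=b(ax,y),\qquad (w,e(x,y))=b(w_0x,y).\tag{5}$$
These relations determine $j$ and $e$. In particular both vanish on any two submodules of $\rho$ that are orthogonal for $(\ ,\ )$.

Evaluating $\{x_{1/2},y_{-1/2}\}z$ in two ways gives
$$2e(x,y)_0z+j(x,y)z=2e(y,z)_0x-j(y,z)x-2j(x,z)y .$$
This says that
$$P(x,y,z)=2e(x,y)_0z+j(x,z)y+j(y,z)x\tag{6}$$
is totally symmetric. By (5),
$$b\,(P(x,y,z),v)=2(e(x,y),e(z,v))+(j(x,z),j(y,v))+(j(y,z),j(x,v)),$$
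so $(P(x,y,z),v)$ is symmetric in all four arguments. Evaluating $u_{-1/2}^2u$ in two ways gives a second identity,
$$3e(u,u)_{-1}u=2\,\partial\big(e(u,u)_0u\big).\tag{7}$$
Both are equalities in $V$, so no independence of composites has been assumed.

• **Step 2: the decoupled factor.**

Let $\rho'$ and $\rho''$ be the image and kernel of $T_0$ on $\rho$. They are orthogonal submodules, so the corresponding fields anticommute. Let $g''$ be the kernel of the action on $\rho'$. By (5) its orthogonal complement $g'$ is spanned by $j(\rho',\rho')$, and therefore commutes with $\rho''$. So does $T$, because $T_{-1}x$ has zero norm when $T_0x=0$.

Thus the sets $\{g',\rho',T\}$ and $\{g'',\rho''\}$ supercommute. By (5), $e(\rho',\rho')$ involves only $T$ and $g'$, and $e(\rho'',\rho'')$ involves only $g''$. Each set therefore closes. The product $V'\otimes V''$ of the two unitary subalgebras is simple and maps onto $V$, which proves the first assertion. From now on $V$ is reduced and $N\ge1$, since $N=0$ gives the Virasoro algebra.

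• **Step 3: structure of a reduced algebra.**

By (5) the coefficient of $T$ in $e(x,y)$ is $\tau(x,y)=2b(T_0x,y)/c_T$. Applying $T_1$ to (7) and cancelling $T_0$ gives
$$P(u,u,u)=3\tau(u,u)u .$$
Let $u,v$ be real orthonormal eigenvectors of $T_0$. Polarization gives $(P(u,u,v),v)=\tau(u,u)$, and total symmetry forces $\tau(u,u)=\tau(v,v)$. So $T_0$ acts on $\rho$ as a number $h>0$.

Choose $b=c_T/2h$. Then $\tau(x,y)=(x,y)$, and (6) becomes
$$2e(x,y)_0z=(x,y)z+(x,z)y+(y,z)x-j(x,z)y-j(y,z)x.\tag{8}$$
For a real unit vector $u$, (7) and (8) give
$$e(u,u)_0u=\tfrac32u,\qquad e(u,u)_{-1}u=\partial u.\tag{9}$$
Hence every such $u$ generates an $N=1$ algebra, with Virasoro field $e(u,u)$ and central charge $3b$.

The representation $\rho$ is irreducible over the reals. Otherwise take real unit vectors $u,v$ in orthogonal submodules. Then $e(u,v)=0$, whereas (5) and (8) give $\|e(u,v)\|^2=b/2$.

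For unit vectors $x,y$ of weights $\lambda,\nu$ we have $j(x,x^*)=b\lambda$, and the same two formulas give
$$2\|e(x,y)\|^2=b\big[1+|(x,y)|^2+|(x,y^*)|^2-b(\lambda,\nu)\big]-\|j(x,y^*)\|^2.\tag{10}$$
For $N\ge2$, let $x$ be a unit highest weight vector of an irreducible submodule $W\subset\rho$. Let $\lambda\ne0$ be its weight and put $\ell=|\lambda|^2$. Then
$$\|e(x,x)\|^2=b(1-b\ell),\tag{11}$$
so $b\ell\le1$. If a weight vector $y\in W$ is Hermitian-orthogonal to $gx$, then $j(x,y^*)=0$ and $(\lambda,\nu)<\ell$. Therefore
$$e(x,y)\ne0\quad\text{for every nonzero weight vector } y\in W \text{ with } y\perp gx.\tag{12}$$

Next let $g_i$ run over the simple ideals and the centre of $g$, the latter being at most one-dimensional. Let $C_i$ and $\Omega_i$ be the Casimir values on $g_i$ and $\rho$, and write $\mathrm{tr}_\rho\,a^2=I_i(a,a)$ on $g_i$. The Sugawara dimension of $\rho$ is
$$\Delta=\tfrac32-h=\sum_i\Delta_i,\qquad \Delta_i=\Omega_i/(2+C_i).$$
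For a real orthonormal basis $u_t$ of $\rho$, (5) gives $\sum_t e(u_t,u_t)=NT+b\sum_i I_iS_i$, where $S_i$ is the Sugawara tensor of $g_i$. By (8) the zero mode of the left side acts on $\rho$ as $N/2+1+b\sum\Omega_i$. Hence
$$N(1-\Delta)-1=b\sum_i(\Omega_i-I_i\Delta_i).\tag{13}$$

Finally, *$V$ is determined by $g$ with its form, $\rho$ and $b$*. These data fix $h$ and $c_T=2hb$, and then all operator products by (5). They therefore fix all scalar products of monomials in the generators, and by positivity all relations among them.

• **Step 4: transitive actions.**

For $N=1$ we have $g=0$ and the $N=1$ algebra. Suppose $N\ge2$ and that the compact group of $g$ is transitive on the real unit sphere of $\rho$. As in [5], we use the classification of such connected linear groups [13]:
$$SO(N),\ \ G_2,\ \ Spin(7),\ \ SU(n),\ \ U(n),\ \ Sp(n),\ \ Sp(n)U(1),\ \ Sp(n)Sp(1),\ \ Spin(9).$$
We may take $n\ge2$.

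(a) For $SO(N)$ with $N\ge3$, $G_2$ and $Spin(7)$ one has $I_i\le C_i$. The coefficient of $b$ in (13) is then positive, so the levels determine $b$. By Step 3, $V$ is the Case I algebra with those levels.

(b) For $SO(2)$, $SU(n)$, $U(n)$, $Sp(n)$ and $Sp(n)U(1)$ we have $\rho=W\oplus W^*$ with $W$ isotropic. Thus $e(W,W)=0$, and $b=1/\ell$ by (11). The field $e(x,x^*)$ equals $e(u,u)$ both for $u=(x+x^*)/\sqrt2$ and for $u=i(x-x^*)/\sqrt2$. By (4) and (9), $x$ and $x^*$ generate an $N=2$ algebra of central charge $3b$. For $SO(2)$ this is all of $V$.

In the other cases let $g_1$ be the simple ideal, of level $k$. Write $\ell=\ell_1+q$, where $q\ge0$ is the squared $u(1)$ charge. The $u(1)$ has $\Omega=q$, $\Delta=q/2$ and $I=Nq$, so (13) becomes
$$q\big[N-2-N\Delta_1-\tfrac12N\ell_1\big]+\big[\ell_1(N-1-N\Delta_1)-\Omega_1+I_1\Delta_1\big]=0,\tag{14}$$
with $I_1=2/k$.

For $sp(n)$ we have
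$$N=4n,\qquad \ell_1=\frac1{2k},\qquad \Omega_1=\frac{2n+1}{2k},\qquad \Delta_1=\frac{2n+1}{4(k+n+1)}<\frac12.$$
The first bracket exceeds $n-2$, and the second equals $(n-1)(1-2\Delta_1)/k>0$. There is no solution.

For $su(n)$ we have
$$N=2n,\qquad \ell_1=\frac{n-1}{nk},\qquad \Omega_1=\frac{n^2-1}{nk},\qquad \Delta_1=\frac{n^2-1}{2n(k+n)}.$$
After removing a positive factor, (14) reads
$$(k-1)\,\big[\,n(2k+n)\,q+n-2\,\big]=0.\tag{15}$$
The second factor is the Knizhnik–Bershadsky branch. For $q\geq0$ it vanishes only at $n=2$, $q=0$, which is in Case I. On the branch $k=1$ we have $b\le n/(n-1)$ because $q\ge0$, and $b>1/3$ because $h=\frac32-\frac1{2b}>0$. Unitarity of the $N=2$ subalgebra now gives (1). This is Case II.

(c) For $Sp(n)Sp(1)$ and $Spin(9)$ we have $2\lambda=\alpha+\beta$ with strongly orthogonal roots $\alpha,\beta$. Let $a,d$ be the unit root vectors. By (5), the component of $e(x,x)$ along the unit vector $:\!ad\!:$ has squared modulus $b^2(\lambda,\alpha)(\lambda,\beta)$. So (11) gives
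$$1/b\ \ge\ \ell+(\lambda,\alpha)(\lambda,\beta).\tag{16}$$

For $sp(n)_k\oplus sp(1)_{k'}$ the vector $:\!ad\!:$ spans its weight space in $V_2$, so equality holds and $b=2kk'/(k+k'+2)$. Insert in (13) the $sp(n)$ data above, together with $\Omega_2=3/(2k')$, $\Delta_2=3/(4k'+8)$ and $I_2=2n/k'$. The result is
$$(n-1)(2k+1)(2k+k'+n+2)=0,$$
which has no positive solution. The last factor is the level relation of [1,2].

For $so(9)_k$ we have $N=16$, $\ell=1/k$, $\Omega=9/k$, $\Delta=9/(2k+14)$ and $I=4/k$. Then (13) gives $b=k(5k+11)/(3k+15)$, while (16) gives $b\le k^2/(k+1)$. Together they require $2k^2+k+11\le0$, which is impossible.

• **Step 5: an intransitive action requires a null field.**

From now on the action on the sphere is intransitive and $N\geq2$. Suppose $\rho=W\oplus W^*$ with $W$ isotropic. Then (12) forces $W=gx$, so the closed orbit of the highest weight line is all of the projective space of $W$. The group enlarged by phases is then transitive on the sphere, and the list in Step 4 shows that the group itself is. This contradiction shows that $\rho$ is irreducible over $\mathbf C$. It is self-conjugate, so $g$ is semisimple.

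Choose a real unit vector $u$ whose orbit has maximal dimension, and a real unit vector $v$ orthogonal to $u$ and $gu$. Then $j(u,v)=0$, and (8) gives $e(u,u)_0v=\frac12v$. The field $e(u,u)-T$ lies in $A$ and so commutes with $T$. It is therefore again a Virasoro field, and its zero mode is non-negative by unitarity. Hence
$$h\le\tfrac12,\qquad \Delta\ge1.\tag{17}$$

Write $K=L-e(u,u)=\sum_t\kappa_t:\!a^ta^t\!:$ with linearly independent $a^t\in g$ and $\kappa_t\ne0$. By (9),
$$0=K_{-1}u=2\sum_t\kappa_t\,a^t_{-1}(a^tu).$$
Suppose the map $g\otimes\rho\to V_{5/2}$, $a\otimes y\mapsto a_{-1}y$, were injective. Then every $a^t$ would annihilate $u$. At an orbit of maximal dimension the stabilizer algebra acts trivially on the normal space, so every $a^t$ would annihilate $v$. This contradicts $K_0v=v$.

The map therefore has a kernel. In an integrable module the relations are generated by the vectors $(a_{-1})^{1+k-k(\lambda,\theta)}x$, where $a$ is the root vector of the highest root $\theta$ of a simple ideal of level $k$ [14]. Consequently, for some ideal $g_1$,
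$$(\lambda,\theta)=1,\qquad a_{-1}x=0.\tag{18}$$
We normalize $a$ to unit length.

We also claim that $e(x,x)=0$. Otherwise $2\lambda=\alpha+\beta$, where $\alpha$ and $\beta$ are roots or zero. The Sugawara dimension is a convex quadratic function of the weight, and it is less than 1 at zero and at every root. This would give $\Delta<1$, contrary to (17). Hence $b\ell=1$.

It follows from (5) that $(x,d^2x)=0$ for all $d\in g$. Odd powers of $d$ are antisymmetric. By polarization and reordering,
$$(x,Dx)=0\quad\text{for every product } D \text{ of at most three elements of } g.\tag{19}$$

Lastly, let $\ell_i$ be the squared length of the component of $\lambda$ in $g_i$, which is nonzero by faithfulness. The Killing form gives $C_i\ell_i=2\sum(\lambda,\alpha)^2$, and so
$$\Delta_i=\frac{\ell_i}2\cdot\frac{\ell_i+\sum(\lambda,\alpha)}{\ell_i+\sum(\lambda,\alpha)^2}.\tag{20}$$
The sums run over the positive roots of $g_i$, and $0\le(\lambda,\alpha)\le1$.

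• **Step 6: the null field forces $b=1/2$.**

We use (18) in the manner of Gepner and Witten [15]. Applying $y_{3/2}$ and $y_{1/2}$ to it gives
$$j(ay,x)=b(x,y)\,a,\qquad 2a_{-1}j(y,x)=2e(ay,x)+\partial j(ay,x).\tag{21}$$
Applying $y_{1/2}$ once more gives $2j(y,x)ay=2e(ay,x)_0y-j(ay,x)y$. Since $(ay,x)=(ay,y)=0$, formula (8) turns this into
$$j(y,x)\,ay+j(ay,y)\,x+(b-1)(x,y)\,ay=0 .$$
Pair this with $ay$. The first term drops out. By (5) and (21) the second gives $(j(x,ay)ay,y)=b(x,y)(ay,ay)$. Thus
$$(2b-1)\,(x,y)\,(ay,ay)=0\qquad\text{for all }y\in\rho.\tag{22}$$

Assume $b\ne1/2$; we shall reach a contradiction. By (22), $a^2=0$ on $\rho$. So $\rho$ consists of singlets and doublets of the $su(2)$ of $\theta$, and (18) shows that $g_1$ has level one.

Let $\gamma$ be any root of $g$ orthogonal to $\theta$ with $(\lambda,\gamma)>0$, and let $d$ be its unit root vector. Put
$$z=d\,x^*/\sqrt{(\lambda,\gamma)},\qquad y=az .$$
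These are unit vectors, and $y$ has weight $\theta+\gamma-\lambda$. By (5), $j(z,x)=b\sqrt{(\lambda,\gamma)}\,d$. Since $(x,z)=0$, (21) gives $e(x,y)=a_{-1}j(z,x)$, so $\|e(x,y)\|^2=b^2(\lambda,\gamma)$.

On the other hand $(x,y)=0$ by weights, while $(x,y^*)$ and $j(x,y^*)$ vanish by (19). Comparison with (10), using $b\ell=1$, yields
$$(\lambda,\gamma)=\mu,\qquad\text{where }\ \mu=(2\ell-1)/3.\tag{23}$$
If such a root exists, then $0<\mu<1$, because $\ell\ne2$. All roots of the other ideals are orthogonal to $\theta$, so (20) gives
$$\Delta_i<\frac{\ell_i}{2\mu}\qquad(i\ne1).\tag{24}$$

On the long roots of $g_1$ the weight $\lambda$ takes integer values. By (23) it must vanish on every long root of $g_1$ orthogonal to $\theta$. The nontrivial self-conjugate representations at level one are:

- the middle exterior power of $su(2n)$;
- the vector and the self-conjugate spinors of $so(n)$;
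- the fundamental representations of $sp(n)$;
- the $7$ of $G_2$, the $26$ of $F_4$ and the $56$ of $E_7$.

The vanishing condition leaves only the $8$ of $so(7)$, the $7$ of $G_2$, and the $2n$ of $sp(n)$ with $n\ge1$. Let $\lambda'$ be the part of $\lambda$ outside $g_1$, and put $\ell'=|\lambda'|^2$.

For $so(7)$ the short root orthogonal to $\theta$ gives $\mu=1/2$, and we have $\ell_1=3/4$ and $\Delta_1=7/16$. For $G_2$ the corresponding values are $\mu=1/3$, $\ell_1=2/3$ and $\Delta_1=2/5$. In both cases (23) gives $\ell'=\mu$. Then (24) gives $\Delta<\Delta_1+\frac12<1$, contrary to (17).

For $sp(n)$ write $\rho=\mathbf C^{2n}\otimes\rho'$. The factor $\rho'$ is symplectic, hence nontrivial. Here $\ell_1=1/2$, so $\ell'=3\mu/2$ and $\Delta<\Delta_1+\frac34$. For $n=1$ we have $\Delta_1=1/4$, which again contradicts (17).

For $n\ge2$, let $\varepsilon_1,\varepsilon_2$ be the two highest weights of $\mathbf C^{2n}$. Choose a root $\gamma$ outside $g_1$ with $(\lambda,\gamma)=\mu$, and a nonzero vector $y$ of weight $\varepsilon_2+\lambda'-\gamma$. It is orthogonal to $gx$, so $e(x,y)\ne0$ by (12). This field is quadratic in the currents and has weight $(\varepsilon_1+\varepsilon_2)+(2\lambda'-\gamma)$. Hence $2\lambda'-\gamma$ is a root or zero. But its scalar product with $\lambda$ is $2\ell'-\mu=2\mu$, contradicting (23).

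Every possibility is excluded, so $b=1/2$.

• **Step 7: the table.**

Now $\ell=2$, and $c_T=2hb=h\le1/2$ by (17). A nonzero Virasoro field in a unitary theory has central charge at least $1/2$ [10]. Hence $h=1/2$ and $\Delta=1=\ell/2$.

By (20), $\Delta_i\ge\ell_i/2$, with equality only if $(\lambda,\alpha)\in\{0,1\}$ for all positive roots of $g_i$. Each component of $\lambda$ is therefore the level times a self-conjugate minuscule coweight. The vector coweight of $so(m)_k$ gives $\Delta_i=k/2$. The middle coweight of $su(2m)_k$, the last one of $sp(m)_k$ and the spinor ones of $so(4m)_k$ give $km/4$. That of $(E_7)_k$ gives $3k/4$. Up to isomorphism, the cases with $\Delta_i\le1$ are
$$
\begin{aligned}
\Delta_i=\tfrac14:&\quad su(2)_1;\\
\Delta_i=\tfrac12:&\quad so(m)_1\ \ (m=3\text{ or }m\ge5);\\
\Delta_i=\tfrac34:&\quad su(2)_3,\ sp(3)_1,\ su(6)_1,\ so(12)_1,\ (E_7)_1;\\
\Delta_i=1:&\quad so(m)_2\ \ (m=3\text{ or }m\ge5),\ sp(4)_1,\ su(8)_1,\ so(16)_1 .
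\end{aligned}
$$
The $\Delta_i$ must add up to 1. The partitions $\frac12+\frac12$, $\frac12+\frac14+\frac14$ and $\frac14+\frac14+\frac14+\frac14$ give the first line of the table in Case III. The partition $\frac14+\frac34$ gives the five exceptional lines containing $su(2)_1$. The partition with one part gives the remaining lines. The algebras (3) have $b=c_T/2h=1/2$, so by Step 3 $V$ is one of them. This proves the theorem.

In summary, null fields add to the unitary part of the Fradkin–Linetsky list one series with a continuous parameter, two discrete families and eight exceptional algebras, and nothing else. All the additional algebras have $c_T<5$. The list of [1] is therefore complete for reduced unitary algebras with $c-c_S\ge5$. Case II with $n=2$ and $b\to2$ shows that this bound is sharp. In Case III the symmetric spaces have rank at least two, so the transitivity theorem of [5] fails without its quasi-classical hypothesis.

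## Note Added

The theorem does not classify the factor $V''$. There $L$ is itself a composite of the currents, so $V''$ is a conformal extension of a current algebra rather than an algebra with the independent generators considered in [1]. Examples, such as $so(24)_1$ extended by 2048 supercurrents, occur in the work of Johnson-Freyd [16]. Non-unitary algebras with null fields are also left unclassified, although the products (2) close for every complex $b\ne0$.

The five exceptional lines of Case III containing $su(2)_1$ involve the representations $4,14',20,32,56$. These are the representations of the five exceptional quasisuperconformal algebras in the note to [1], where their pseudoreality was an obstacle to hermiticity. Here each is paired with a doublet, and the resulting algebra is unitary.
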